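\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage[utf8]{inputenc}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Neci}{Ne\v{c}iporuk\xspace}
\newcommand{\PATH}{\mathrm{PATH}}
\newcommand{\NBP}{\mathbf{NBP}}
\newcommand{\MOD}{\mathbf{MOD}}
\newcommand{\SP}{\mathbf{SP}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
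\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Rows}{Rows}

\begin{document}

\title{Complementation and polynomial separations\\ for unrestricted branching programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An explicit function of $n$ variables is exhibited that has a nondeterministic
branching program of size $n$, while its negation requires size
$\Omega(n^{5/4}/\log n)$. Complementation in the sense of Immerman and
Szelepcs\'enyi therefore has an unavoidable polynomial cost. The lower bound
holds for unrestricted programs: they may contain cycles and read variables
any number of times, and their unlabelled arcs are free. The same method
separates nondeterministic, parity and mod-$p$ branching programs from one
another, in all directions, and separates span programs in characteristic $p$
from those in characteristic $0$. Each of these separations is between linear
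size and size $n^{1+\Omega(1)}$, and is tight for the function used up to a
logarithmic factor. The method combines \Neci's counting with low-rank updates
of a determinant.
\end{abstract}

\section{Introduction}

For unrestricted branching programs, lower bounds of the form $n^{1+\Omega(1)}$
have traditionally come from one source, the subfunction count introduced by
\Neci~\cite{ne66} sixty years ago. It gives $\Omega(n^{3/2}/\log n)$ for
nondeterministic branching programs and switching-and-rectifier
networks~\cite{pu87,ra91}, and for parity branching programs and span programs
over $\F_2$~\cite{kawi93}. Beame, Grosshans, McKenzie and Segoufin~\cite{bgms16}
gave an abstract definition of the method and determined its exact strength. By
their analysis, its best form is the same, up to a constant factor, for
nondeterministic and for parity programs. Moreover, a function and its negation
have equally many subfunctions. So \Neci's method can show that nondeterminism
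helps, but it cannot tell these kinds of nondeterminism apart.

How these kinds compare is a basic question about space-bounded computation.
Nondeterministic programs can be complemented~\cite{im88,sz88}, simulated by
parity programs~\cite{gawi96} and made unambiguous~\cite{real00}. Each of these
constructions increases the size polynomially. It is natural to ask whether this
is necessary, or whether a constant or logarithmic factor could suffice. No
polynomial simulation is known of parity programs by nondeterministic ones, or
between programs counting modulo different primes, and \Neci's method does not
exclude even a linear one.

Strong separations are known in restricted models. These include
read-once~\cite{kmw91}, oblivious linear-length~\cite{kr92} and
monotone~\cite{grsi92} branching programs, monotone span programs over different
fields~\cite{bewe05} and, very recently, two-way finite automata~\cite{oai26}.
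For unrestricted programs, Ramsey-type arguments provide an alternative to
subfunction counting, but the resulting bounds are barely
superlinear~\cite{ra91,kawi93}. We know of no published separation by a
polynomial factor, in the unrestricted setting, for any of the pairs above.

In this paper we prove such separations. The hard functions ask whether a
layered graph has a path of length three, or count these paths modulo a prime.

The idea is to follow two groups of variables at once: a small block $z$, and a
long vector $u$ that points, in unary, to one row of a table. We write the
program as a determinant and eliminate everything but the occurrences of $z$.
What remains is a small matrix, the \emph{core}. If the variable $u_j$ occurs $t$
times, then switching it on changes the core by a matrix of rank at most $t$.
Hence the subfunctions of $z$ selected by most pointers lie in one vector space
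of low dimension, determined by the core. When the acceptance mode is ill suited
to the function, such a space accommodates few rows, for reasons familiar from
communication complexity. The core must then carry a large part of the
information in the table, and a count in the style of \Neci shows that it is too
small to do so.

Several ingredients are borrowed. The expression of path counts by determinants
is classical~\cite{va79}. Low-rank updates of an inverse matrix are the basis of
algebraic algorithms for dynamic reachability~\cite{sa04,brsa19}. Probing one
group of variables on unit vectors is reminiscent of Cherukhin's argument for
depth-two circuits~\cite{ch08}, and counting on a small piece of a random matrix
recalls the work of Goldreich and Tal~\cite{gota18}. The rank bounds in
Lemma~\ref{lem:rows} are standard~\cite{dkmw04,fo02}.

\paragraph{Summary of results}
\begin{itemize}
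\item We give an explicit function with a nondeterministic branching program
(NBP) of size $n$ whose negation requires NBPs of size $\Omega(n^{5/4}/\log n)$.
For a non-explicit function the exponent becomes $4/3$
(Corollary~\ref{cor:complement}).
\item Directed reachability on $N$ vertices has NBP size at most $N^2$. We show
that non-reachability requires size $\Omega(N^{7/3}/\log N)$
(Corollary~\ref{cor:complement}).
\item We formulate the method independently of the model and obtain the further
separations of Table~\ref{tbl:summary}. The models are defined in
Subsection~\ref{sec:models}.
\end{itemize}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|c|}
\hline
\textbf{Size $O(n)$ for} & \textbf{Lower bound for} & \textbf{Bound} & \textbf{Theorem}\\
\hline
NBPs & NBPs for the negation & $\Omega(n^{5/4}/\log n)$ & \ref{thm:complement}\\
\hline
NBPs & mod-$q$ and unambiguous BPs & $\Omega(n^{5/4}/\log n)$ & \ref{thm:mod}\\
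\hline
mod-$p$ BPs & mod-$q$ BPs & $\Omega(n^{5/4}/\log n)$ & \ref{thm:mod}\\
\hline
mod-$p$ BPs & NBPs, also for the negation & $\Omega(n^{6/5}/\log n)$ & \ref{thm:nbpmod}\\
\hline
span programs over $\F_p$ & span programs in characteristic $0$ & $\Omega(n^{13/12}/\log n)$ & \ref{thm:span}\\
\hline
\end{tabular}
\caption{Separations by explicit functions of $n$ variables. Here $p$ and $q$ are
distinct fixed primes. Each lower bound is within a factor $O(\log n)$ of the
true complexity of the function.}
\label{tbl:summary}
\end{table}

These results concern gaps between models. They do not improve on
$n^{3/2}/\log n$ as a lower bound for a single explicit function.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Logarithms are in base $2$. Constants in asymptotic
notation may depend on the primes $p$ and $q$.

\subsection{Boolean functions and matrices}

Let $\cZ$ be a finite set, $h\colon\cZ\to\{0,1\}$, and $\F$ a field. A function
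$v\colon\cZ\to\F$ \emph{represents $h$ by support} if $v(z)\neq0$ exactly when
$h(z)=1$. If $\F=\R$, then $v$ \emph{represents $h$ by sign} if one of $v$ and
$-v$ is positive on $h^{-1}(1)$ and negative on $h^{-1}(0)$. Both notions are
invariant under multiplying $v$ by a non-zero scalar.

For a matrix $A$, let $A[J,K]$ be the submatrix with rows $J$ and columns $K$, and
let $A[J]=A[J,J]$. The empty matrix is invertible and has determinant $1$. If $I$
and $R$ are disjoint and $A[R]$ is invertible, the \emph{Schur complement}
$\Theta=A[I]-A[I,R]\,A[R]^{-1}A[R,I]$ satisfies
\begin{equation}\label{eq:schur}
\det A[I'\cup R]=\det A[R]\cdot\det\Theta[I']\qquad\text{for all } I'\subseteq I.
\end{equation}

We use the following form of Forster's theorem, where $\|H\|$ is the spectral norm.

\begin{theorem}[\cite{fo02,fklmss01}]\label{thm:forster}
Let $H$ be a real $r\times r'$ matrix whose entries have absolute value at least
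$1$. Any real matrix whose entries have the same signs as those of $H$ has rank at
least $\sqrt{rr'}/\|H\|$.
\end{theorem}

\subsection{Hard functions: the Path functions}

From now on $p$ is either $0$ or a prime. Congruence modulo $0$ is equality.

\begin{definition}
A \emph{shape} is a tuple $(n_0,n_1,n_2,n_3)$ of positive integers, the sizes of
four layers of vertices. Boolean variables $u_{ij}$, $y_{jl}$ and $z_{lh}$ indicate
which arcs between consecutive layers are present, so that the number of paths
from the first layer to the last is
\[
W=\sum_{i\in[n_0]}\ \sum_{j\in[n_1]}\ \sum_{l\in[n_2]}\ \sum_{h\in[n_3]}u_{ij}\,y_{jl}\,z_{lh}.
\]
The \emph{Path function} $\PATH^p$ of this shape has value $1$ if and only if
$W\not\equiv0\pmod p$.

For an integer $c\geq1$, the shape is \emph{$c$-admissible} if $n_0n_1=n_2n_3$ and
$n_2\geq\floor{n_1^{1/c}}$. We write $\PATH^p_{k,c}$ for the function of the
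$c$-admissible shape $(k,k^c,k,k^c)$. It has $n=3k^{c+1}$ variables.
\end{definition}

Other input lengths are obtained by adding dummy variables. The hardness of the
Path functions comes from the two-party functions
\[
g_p(a,z)=1\iff \textstyle\sum_{l=1}^k a_lz_l\not\equiv0\pmod p,\qquad a,z\in\{0,1\}^k.
\]

\begin{lemma}\label{lem:rows}
For each $p$ there is $\gamma>0$ such that, for all large $k$, there are sets
$\cA,\cZ\subseteq\{0,1\}^k$ with $|\cA|\geq2^{\gamma k}$ and the following
property. Let $g\in\{g_p,\neg g_p\}$ and let $\cV$ be a space of functions
$\cZ\to\F$ of dimension at most $d$. Let $\cB$ be the set of $a\in\cA$ such that
some member of $\cV$ represents $g(a,\cdot)$ on $\cZ$. Then:
\begin{enumerate}[(i)]
\item $|\cB|\leq d$ for representation by support, if $g=\neg g_0$ and $\F$ is any field;
\item $|\cB|\leq d^{q-1}+1$ for representation by support, if $\F=\F_q$ for a prime $q\neq p$;
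\item $|\cB|\leq pd^2$ for representation by sign, if $p$ is prime and $\F=\R$;
\item $|\cB|\leq p(d^2+1)^2$ for representation by support, if $p$ is prime and $\F=\R$.
\end{enumerate}
Moreover, for $p=0$ the matrix of $\neg g_0$ on $\cA\times\cZ$ is a permutation matrix.
\end{lemma}

\begin{proof}
For $p=0$, let $\cA$ consist of the vectors of weight $\floor{k/2}$ and let $\cZ$
consist of their complements. A vector $a\in\cA$ is disjoint from the complement of
$a'\in\cA$ if and only if $a=a'$. So the matrix $H$ of $\neg g_0$ is a permutation
matrix. Functions with the supports of distinct rows of $H$ are linearly
independent, which gives (i).

For $p$ prime, let $\kappa=\floor{k/(p-1)^2}$. Encode $b\in\{0,\dots,p-1\}$ by a
$(p-1)\times(p-1)$ Boolean array. For the first party, the ones fill the first $b$
rows, and for the second party they fill the first $b$ columns. The encodings of
$b$ and $b'$ then have $bb'$ common ones. Encoding coordinatewise and padding with
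zeros, we get two injections $\F_p^\kappa\to\{0,1\}^k$ that preserve the inner
product modulo $p$. Through these, let $\cZ$ be $\F_p^\kappa$ and let $\cA$ contain
one non-zero vector from each line through the origin. Then
$|\cA|\geq2^{\kappa-1}$. Put
\[
H(a,z)=p-1-p\,g_p(a,z)=\sum_{b=1}^{p-1}\omega^{b\langle a,z\rangle},
\]
where $\omega$ is a primitive $p$-th root of unity. This identity holds in
$\mathbb{C}$, and also in the algebraic closure of $\F_q$ for $q\neq p$. Different
rows of $H$ are sums of disjoint sets of $p-1$ characters of $\F_p^\kappa$. So the
rows are linearly independent over $\F_q$. Over $\R$ they are orthogonal, with
squared norm $(p-1)|\cZ|$.

For (ii), if $v\in\cV$ represents $g(a,\cdot)$ by support, then
$g(a,\cdot)=v^{q-1}$. Hence $H(a,\cdot)$ lies in the span of the constant $1$ and
the products of $q-1$ basis elements of $\cV$. This span has dimension at most
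$d^{q-1}+1$, and the rows of $H$ are independent over $\F_q$, whether $p$ is $0$ or
prime.

For (iii), Theorem~\ref{thm:forster} applied to $H[\cB,\cZ]$ gives
$d\geq\sqrt{|\cB|/(p-1)}$.

For (iv), we use a standard squaring step (see, e.g., \cite[Lemma~B.1]{hama26}). If
$v$ represents a function by support, then $v^2-\eta$ represents it by sign for
small $\eta>0$. All such functions lie in a space of dimension at most $d^2+1$, to
which (iii) applies.
\end{proof}

\subsection{Computational models}\label{sec:models}

\begin{definition}
A \emph{network} is a finite directed multigraph with a source and a sink. Some
arcs, the \emph{contacts}, are labelled by literals, and the others are
\emph{free}. The \emph{size} is the number of contacts. A \emph{path on input $x$}
goes from the source to the sink and uses only free arcs and contacts whose
literal is true on $x$.

A network is a \emph{nondeterministic branching program} for $f$ if $f(x)=1$
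exactly when there is a path on $x$. For a prime $q$, an acyclic network is a
\emph{mod-$q$ branching program} for $f$ if $f(x)=1$ exactly when the number of
paths on $x$ is not divisible by $q$. The minimum sizes are denoted $\NBP(f)$ and
$\MOD_q(f)$.
\end{definition}

Parity branching programs are the case $q=2$. An \emph{unambiguous} program is an
acyclic NBP with at most one path on every input. It is a mod-$q$ program for
every $q$.

\begin{remark}
The measure $\NBP$ is switching-and-rectifier network size~\cite{ra91}. A program
with $S$ non-sink states in the sense of~\cite{bgms16} becomes a network of size
$2S$ if each state is given two outgoing contacts followed by free arcs. So our
lower bounds also hold when states are counted, or when all arcs are counted. The
programs witnessing the linear upper bounds for our explicit functions are
acyclic and have $O(n)$ arcs in total. These separations therefore do not depend on
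the convention chosen.
\end{remark}

\begin{definition}[\cite{kawi93}]
A \emph{span program} over $\F$ consists of a target vector and a list of vectors
labelled by literals. It accepts $x$ if the target is in the span of the vectors
whose literal is true on $x$. Its \emph{size} is the length of the list, and
$\SP_\F(f)$ is the minimum size of a span program for $f$.
\end{definition}

In every model, an \emph{occurrence} of a variable is a contact or vector labelled
by the variable or by its negation. Variables can be fixed to constants without
changing the number of occurrences of the others. In a network, false contacts
are deleted and true ones become free. In a span program, false vectors are
deleted and one takes the quotient by the span of the true ones.

\section{Subfunctions via Low-Rank Updates}\label{sec:updates}

This section contains the linear algebra common to all our bounds. Fix
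$g\in\{g_p,\neg g_p\}$, the sets $\cA,\cZ\subseteq\{0,1\}^k$ of
Lemma~\ref{lem:rows}, and an integer $m$. We consider programs over the variables
$u_1,\dots,u_m$ and $z_1,\dots,z_k$. Let $\delta_j\in\{0,1\}^m$ be the $j$-th unit
vector, and let $\delta_0$ be the zero vector.

\begin{definition}
A \emph{table} is a tuple $Y=(Y_1,\dots,Y_m)\in\cA^m$. A branching program or span
program \emph{solves} $Y$ if its output on $(\delta_j,z)$ is $g(Y_j,z)$ for all
$j\in[m]$ and $z\in\cZ$.
\end{definition}

\begin{definition}
A \emph{determinantal program} over $\F$ consists of a finite set $E$ whose elements
are labelled by literals, and a square matrix $A$ over $\F$ indexed by
$\{0\}\cup E$. Let $E(x)$ be the set of elements whose literal is true on $x$. The
\emph{value} of the program on $x$ is
\[
D(x)=\det A[\{0\}\cup E(x)].
\]
Write $E=E_u\cup E_z$ according to the variable in the label. For $0\leq j\leq m$,
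let $R_j$ be the set of elements of $E_u$ that are true when $u=\delta_j$. The program
\emph{solves $Y$ by support} (respectively, \emph{by sign}) if
$A[R_0],\dots,A[R_m]$ are invertible and, for all $j\in[m]$, the function
$z\mapsto D(\delta_j,z)$ represents $g(Y_j,\cdot)$ on $\cZ$ by support (respectively,
by sign).
\end{definition}

\begin{lemma}\label{lem:convert}
Let $P$ be a program of size $L$ that solves $Y$, and let $E$ be its set of contacts
or labelled vectors. There is a determinantal program on $E$, with the same
labels, that solves $Y$
\begin{enumerate}[(a)]
\item by support over $\F_q$, if $P$ is a mod-$q$ branching program;
\item by support over any given field with more than $(m+1+\mu)(L+1)$ elements, if $P$
is an NBP, where $\mu$ is the number of pairs $(j,z)\in[m]\times\cZ$ with $g(Y_j,z)=1$;
\item by sign, if $P$ is a span program over $\R$.
\end{enumerate}
\end{lemma}

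\begin{proof}
Let $\Lambda$ be the diagonal matrix with entry $0$ at index $0$ and entry $1$ at each
$e\in E$. For a network, we regard the index $0$ as an extra arc whose tail is the
sink and whose head is the source.

(a) For $e,e'\in\{0\}\cup E$, let $T_{ee'}$ be the number of paths of free arcs, possibly
empty, from the head of $e$ to the tail of $e'$. Put $A=\Lambda-T$. As the network is
acyclic, $T[E]$ is strictly triangular in a suitable order. So $\det A[R]=1$ for every
$R\subseteq E$. By \eqref{eq:schur}, with $R=E(x)$,
\begin{equation}\label{eq:paths}
-D(x)=T_{00}+\sum_{i\geq0}T[\{0\},R]\;T[R]^i\;T[R,\{0\}],
\end{equation}
which is the number of paths on $x$.

(b) Write $e\to e'$ if there is a path of free arcs, possibly empty, from the head of
$e$ to the tail of $e'$. Then $P$ accepts $x$ if and only if the relation $\to$ on
$\{0\}\cup E(x)$ has a cycle through $0$, possibly a loop. Let $T_{ee'}$ be a fresh
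indeterminate if $e\to e'$, and $0$ otherwise. Put $A=\Lambda-T$.

In a non-zero term of the Leibniz expansion of $D(x)$, the cycle of the permutation
that contains $0$ is a cycle of $\to$. So $D(x)$ is the zero polynomial if $x$ is
rejected. If $x$ is accepted, choose a simple cycle through $0$, set its
indeterminates to $1$ and set all others to $0$. Exactly one term survives, so
$D(x)$ takes the value $\pm1$. Hence $D(x)$ is a non-zero polynomial over every field.
Each $\det A[R_j]$ is non-zero too, since its constant term is $1$.

Multiply the $m+1$ polynomials $\det A[R_j]$ and the $\mu$ polynomials
$D(\delta_j,z)$ with $g(Y_j,z)=1$. The product is non-zero, and its degree is at most
$(m+1+\mu)(L+1)$, which is less than the size of the field. So some substitution of
field elements keeps it non-zero. This substitution gives the required program.

(c) Let $v_0$ be the target and $v_e$, $e\in E$, the labelled vectors. Take their Gram
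matrix, add $\varepsilon\Lambda$, and subtract $\eta$ from the entry $(0,0)$, where
$\varepsilon,\eta>0$. Call the result $A$. For $R\subseteq E$ the matrix $A[R]$ is
positive definite, and by \eqref{eq:schur},
\[
\frac{D(x)}{\det A[E(x)]}
=\min_{\xi\in\R^{E(x)}}\Bigl(\bigl\|v_0-\textstyle\sum_e\xi_ev_e\bigr\|^2+\varepsilon\|\xi\|^2\Bigr)-\eta .
\]
Choose $\eta$ smaller than the squared distance from $v_0$ to the span of
$\{v_e: e\in E(x)\}$, for every rejected $x$. Then choose $\varepsilon$ so small that the
minimum is below $\eta$ for every accepted $x$. Now $D(x)$ is negative on accepted
inputs and positive on rejected ones.
\end{proof}

\begin{definition}
A \emph{core} $\Gamma$ of size $s$ over $\F$ consists of a sequence of $s$ literals in
$z_1,\dots,z_k$ and a square matrix $\Theta$ over $\F$ indexed by $\{0,\dots,s\}$. Let
$I(z)$ consist of $0$ and the positions of the literals that are true on $z$. Given a
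notion of representation, $\Rows_t(\Gamma)$ is the set of $a\in\cA$ for which there is
a matrix $\Delta$ of rank at most $t$ such that
\[
z\mapsto\det\bigl((\Theta+\Delta)[I(z)]\bigr)
\]
represents $g(a,\cdot)$ on $\cZ$.
\end{definition}

There are at most $(2k+1)^s$ sequences of at most $s$ literals. So over a finite field,
the number of cores of size at most $s$ is at most
\begin{equation}\label{eq:cores}
(2k+1)^s\,|\F|^{(s+1)^2}.
\end{equation}

The next lemma shows that one core serves most rows of a table. Switching $u_j$ on
removes contacts as well as adding them, and the linear algebra treats the two
effects alike.

\begin{lemma}\label{lem:update}
Let $t\geq1$. Suppose that a determinantal program with $|E_u|\leq tm/2$ solves $Y$.
Then there is a core $\Gamma$ of size $|E_z|$ such that $Y_j\in\Rows_t(\Gamma)$ for at
least $m/2$ indices $j\in[m]$.
\end{lemma}

\begin{proof}
Let $I=\{0\}\cup E_z$, and for $0\leq j\leq m$ let
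\[
\Theta_j=A[I]-A[I,R_j]\,A[R_j]^{-1}A[R_j,I].
\]
Let $\Gamma$ consist of the labels of $E_z$ and the matrix $\Theta_0$. By
\eqref{eq:schur},
\[
D(\delta_j,z)=\det A[R_j]\cdot\det\Theta_j[I(z)].
\]
The first factor is non-zero and does not depend on $z$. So
$z\mapsto\det\Theta_j[I(z)]$ represents $g(Y_j,\cdot)$ for each $j\in[m]$.

Let $t_j$ be the number of elements labelled $u_j$ or $\neg u_j$. These elements form
the symmetric difference of $R_0$ and $R_j$. Since $\sum_jt_j\leq tm/2$, at least $m/2$
indices have $t_j\leq t$. It remains to show that $\rank(\Theta_j-\Theta_0)\leq t_j$.

For $v\in\F^I$ and $0\leq i\leq m$, there is a unique $\xi\in\F^{E_u}$ that is supported
on $R_i$ and for which $A\binom{v}{\xi}$ vanishes on $R_i$. The restriction of
$A\binom{v}{\xi}$ to $I$ is then $\Theta_iv$. Let $\xi(v)$ be this vector for $i=0$. It
depends linearly on $v$. Impose on $v$ the $t_j$ linear conditions
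\[
\xi(v)_e=0\quad(e\in R_0\setminus R_j),\qquad\qquad
\Bigl(A\tbinom{v}{\xi(v)}\Bigr)_e=0\quad(e\in R_j\setminus R_0).
\]
Under these conditions, $\xi(v)$ is supported on $R_j$ and $A\binom{v}{\xi(v)}$ vanishes
on $R_j$. By uniqueness, $\Theta_jv=\Theta_0v$. So the kernel of $\Theta_j-\Theta_0$ has
codimension at most $t_j$.
\end{proof}

\begin{lemma}\label{lem:space}
Let $\Gamma$ be a core of size at most $s$, with matrix $\Theta$. There is a space
$\cV_t(\Gamma)$, spanned by at most $(s+2)^{2t}$ functions $\cZ\to\F$, that contains
$z\mapsto\det((\Theta+\Delta)[I(z)])$ for every $\Delta$ of rank at most $t$. Once the
literals of $\Gamma$ are fixed, each value of each spanning function is a fixed
polynomial of degree at most $s+1$ in the entries of $\Theta$.
\end{lemma}

\begin{proof}
By the expansion of the determinant of a sum,
\[
\det\bigl((\Theta+\Delta)[I(z)]\bigr)=\sum_{|J|=|K|}\det\Delta[J,K]\cdot\varphi_{J,K}(z).
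\]
Here $J$ and $K$ range over sets of indices of $\Theta$. If $J\cup K\subseteq I(z)$, then
$\varphi_{J,K}(z)=\pm\det\Theta[I(z)\setminus J,\,I(z)\setminus K]$, with a sign that depends
only on $J$, $K$ and $I(z)$. Otherwise $\varphi_{J,K}(z)=0$. The minors of $\Delta$ of order
greater than $t$ vanish. So we may take the span of the $\varphi_{J,K}$ with
$|J|=|K|\leq t$. There are at most $(s+2)^t$ choices for each of $J$ and $K$.
\end{proof}

\section{An abstract formulation of the method}\label{sec:abstract}

We now isolate the counting step, which does not depend on the model. Let $\M$ be one
of the measures of Subsection~\ref{sec:models}, and keep the notation of
Section~\ref{sec:updates}.

\begin{definition}
A table $Y\in\cA^m$ is \emph{$t$-easy} if it is solved by a program, of the kind
measured by $\M$, with at most $tm/2$ occurrences of $u$-variables and at most $tk$
occurrences of $z$-variables. A family $\cC$ of subsets of $\cA$ is a \emph{$t$-cover}
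if, for every $t$-easy table $Y$, some member of $\cC$ contains $Y_j$ for at least $m/2$
indices $j$.
\end{definition}

\begin{definition}\label{def:exponent}
Let $c\geq1$ be an integer. The pair $(\M,g)$ \emph{has covers of exponent $c$} if there
is a constant $\beta>0$ with the following property. For all large $m$, with
$k=\floor{m^{1/c}}$, and for all integers $1\leq t\leq k/\log k$, there is a $t$-cover
$\cC$ such that
\begin{enumerate}
\item every member of $\cC$ has at most $k^{\beta t}$ elements, and
\item $\log|\cC|=o(k^{c+1})$, uniformly in $t$.
\end{enumerate}
\end{definition}

Section~\ref{sec:updates} supplies the covers. By Lemmas~\ref{lem:convert}
and~\ref{lem:update}, the sets $\Rows_t(\Gamma)$ form a $t$-cover when $\Gamma$ ranges over
the cores of size at most $tk$ over a suitable field. In the rest of the paper we write
$s=tk$ and $d=(s+2)^{2t}$. In the range of Definition~\ref{def:exponent},
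\begin{equation}\label{eq:params}
s\leq\frac{k^2}{\log k},\qquad\qquad \dim\cV_t(\Gamma)\leq d\leq k^{4t}\leq2^{4k}.
\end{equation}

\subsection{A meta-result on covers}

\begin{lemma}\label{lem:meta}
Suppose that $(\M,g)$ has covers of exponent $c$. Let $f$ be $\PATH^p$ if $g=g_p$, and
$\neg\PATH^p$ if $g=\neg g_p$. Then for $c$-admissible shapes with $n_1\to\infty$,
\[
\M(f)=\Omega\Bigl(n_0n_1\cdot\frac{n_1^{1/c}}{\log n_1}\Bigr).
\]
The bound already holds for a function obtained from $f$ by fixing the variables
$y_{jl}$. For the shape $(k,k^c,k,k^c)$ it reads $\Omega(n^{1+1/(c+1)}/\log n)$.
\end{lemma}

\begin{proof}
Put $m=n_1$, $k=\floor{m^{1/c}}$ and $w=n_0n_1=n_2n_3$. Let
$t=\floor{\varepsilon k/\log k}$, where $\varepsilon=\min\{1,\gamma/(2\beta)\}$ and $\gamma$
is given by Lemma~\ref{lem:rows}. Let $\cC$ be a $t$-cover as in
Definition~\ref{def:exponent}. Its members have at most
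$2^{\gamma k/2}\leq|\cA|^{1/2}$ elements.

We first find a table that is not $t$-easy. Take a union bound over the members of $\cC$
and the sets of at least $m/2$ indices. Since $k^{c+1}\leq mk$, a uniformly random table
is $t$-easy with probability at most
\[
|\cC|\cdot2^m\cdot|\cA|^{-m/4}\leq2^{o(mk)+m-\gamma mk/4}<1.
\]
Fix a table $Y$ that is not $t$-easy.

Choose $\floor{n_2/k}$ disjoint groups of $k$ indices in $[n_2]$. For each $j\in[m]$, fix
the variables $y_{jl}$ so that they spell $Y_j$ on every group and are $0$ outside the
groups. Call the resulting function $f_Y$. Suppose that it has a program of size at most
$tw/2$.

The $u$-variables form $n_0$ disjoint blocks $(u_{ij})_{j\in[m]}$. One of these has at most
$tw/(2n_0)=tm/2$ occurrences. Each group, together with an index $h\in[n_3]$, defines a
block of $k$ variables $z_{lh}$. As $n_2\geq k$, there are
$n_3\floor{n_2/k}\geq w/(2k)$ such blocks, and they are disjoint. One of them has at most
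$tk$ occurrences.

Keep these two blocks, call them $u$ and $z$, and set all other remaining variables to
$0$. On input $(\delta_j,z)$ the number $W$ is now the inner product of $Y_j$ and $z$. So the
restricted program solves $Y$ and shows that $Y$ is $t$-easy, a contradiction. Therefore
$\M(f)\geq\M(f_Y)>tw/2$.
\end{proof}

\section{Upper Bounds for the Computation of the Path Functions}

Here we prove the easy side of each separation, and show that the lower bounds to come
are nearly tight. We first recall how networks yield span programs
(compare~\cite{kawi93}).

\begin{lemma}\label{lem:tospan}
Suppose that, on every input $x$, the number of paths in an acyclic network of size $L$
equals $f(x)$ in $\F$. Then $\SP_\F(f)\leq2L$.
\end{lemma}

\begin{proof}
Let $A$ be the matrix of Lemma~\ref{lem:convert}(a), read in $\F$. For each contact $e$,
label row $e$ of $A$ by the literal of $e$, and label the $e$-th unit vector by the
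opposite literal. The target is row $0$ of $A$ plus the $0$-th unit vector. On input $x$
there are $L$ available vectors. They are independent, as they form a unitriangular
matrix on the coordinates in $E$. Together with the target they form a square matrix of
determinant $D(x)+1$, which is $1-f(x)$ by \eqref{eq:paths}. So the target is in their
span exactly when $f(x)=1$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every shape with $n$ variables and every prime $p$,
\[
\NBP(\PATH^0)\leq n,\qquad \MOD_p(\PATH^p)\leq n,\qquad \SP_{\F_p}(\PATH^p)\leq2(p-1)n.
\]
For $p$ zero or prime, both $\PATH^p_{k,c}$ and its negation have size $O(n^{1+1/(c+1)})$
in every model of Subsection~\ref{sec:models}.
\end{theorem}

\begin{proof}
Take the complete four-layer graph and label each arc by its variable. Add free arcs
from the source to the first layer and from the last layer to the sink. This network is
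acyclic and has size $n$, and its number of paths is $W$. This gives the first two bounds.
With $p-1$ copies in series there are $W^{p-1}$ paths, so Lemma~\ref{lem:tospan} gives the
third.

For the last statement, write
\[
W=\sum_{l\in[k]}\Bigl(\sum_{j}y_{jl}\sum_iu_{ij}\Bigr)\Bigl(\sum_hz_{lh}\Bigr).
\]
This expression has constant depth and $O(nk)$ occurrences of variables. It can be
evaluated from left to right with a constant number of registers, in $\F_p$ if $p$ is
prime and in the Boolean semiring if $p=0$. So the function and its negation have
deterministic branching programs of constant width and length
$O(nk)=O(n^{1+1/(c+1)})$. Such a program is an acyclic network with one path on accepted
inputs and none on the others. It is thus an NBP and a mod-$q$ program, and
Lemma~\ref{lem:tospan} applies to it over every field.
\end{proof}

\section{Nondeterministic Branching Programs and Complementation}

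\begin{proposition}\label{ptn:complement}
The pair $(\NBP,\neg g_0)$ has covers of exponent $3$.
\end{proposition}

\begin{proof}
We have $m<(k+1)^3$. A $t$-easy table is solved by an NBP of size
$L\leq tm/2+tk=O(k^4)$. The matrix of $\neg g_0$ on $\cA\times\cZ$ is a permutation matrix,
so $\mu=m$ in Lemma~\ref{lem:convert}(b), and $(m+1+\mu)(L+1)=O(k^7)$. For large $k$ that
lemma therefore applies to one fixed field $\F$ with $k^8\leq|\F|\leq2k^8$.

By Lemma~\ref{lem:update}, the sets $\Rows_t(\Gamma)$, for the cores of size at most $s$
over $\F$ and for representation by support, form a $t$-cover $\cC$. By
Lemma~\ref{lem:space}, Lemma~\ref{lem:rows}(i) and \eqref{eq:params}, each has at most
$d\leq k^{4t}$ elements. By \eqref{eq:cores} and \eqref{eq:params},
\[
\log|\cC|=O(s^2\log k)=O(k^4/\log k).\qedhere
\]
\end{proof}

Lemma~\ref{lem:meta} now gives our main result.

\begin{theorem}\label{thm:complement}
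For $3$-admissible shapes, $\NBP(\neg\PATH^0)=\Omega(n_0n_1^{4/3}/\log n_1)$. The bound
holds even after the variables $y_{jl}$ are suitably fixed.
\end{theorem}

\begin{corollary}\label{cor:complement}\leavevmode
\begin{enumerate}[(i)]
\item The $n$-variable function $f=\PATH^0_{k,3}$ satisfies $\NBP(f)\leq n$ and
$\NBP(\neg f)=\Omega(n^{5/4}/\log n)$.
\item For directed graphs on $N$ vertices given by their adjacency matrix, reachability
between two fixed vertices has NBP size at most $N^2$. Non-reachability requires size
$\Omega(N^{7/3}/\log N)$.
\item For every even $n$ there is an $n$-variable monotone $2$-DNF $f$ with
$\NBP(f)\leq n$ and $\NBP(\neg f)=\Omega(n^{4/3}/\log n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorems~\ref{thm:upper} and~\ref{thm:complement}.

For (ii), the complete directed graph, with each arc labelled by its variable, is an NBP
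for reachability. Fixing some variables turns reachability into $\PATH^0$ of shape
$(m,m,m,m)$ with $m=\floor{(N-2)/4}$, and this shape is $3$-admissible.

For (iii), take the shape $(1,n/2,n/2,1)$ and fix the variables $y_{jl}$ as in
Theorem~\ref{thm:complement}. The network of Theorem~\ref{thm:upper} is left with $n$
contacts.
\end{proof}

\begin{remark}
\Neci's method, in the general sense of~\cite{bgms16}, sees only the numbers of
subfunctions on the blocks of a partition. Any bound that it gives for $\neg f$ is
therefore also a valid bound for $f$. For the negated functions in (i) and (iii), it can
give no more than $O(n)$.
\end{remark}

\section{Nondeterministic and Modular Branching Programs}

We first bound the size of mod-$q$ programs. Here the field is given, and the argument
is the same as above.

\begin{theorem}\label{thm:mod}
Let $q$ be a prime, and let $p\neq q$ be zero or a prime. Then
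$\MOD_q(\PATH^p_{k,3})=\Omega(n^{5/4}/\log n)$. In particular, unambiguous programs for
$\PATH^0_{k,3}$ require this size.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:convert}(a) and~\ref{lem:update}, the sets $\Rows_t(\Gamma)$, for the
cores of size at most $s$ over $\F_q$ and for representation by support, form a $t$-cover
$\cC$. By Lemmas~\ref{lem:space} and~\ref{lem:rows}(ii), each has at most
$d^{q-1}+1=k^{O(t)}$ elements. By \eqref{eq:cores} and \eqref{eq:params},
$\log|\cC|=O(s^2)=o(k^4)$. So $(\MOD_q,g_p)$ has covers of exponent $3$, and
Lemma~\ref{lem:meta} applies.
\end{proof}

For the opposite direction we need Forster's theorem, so we work over $\R$. There are
then infinitely many cores. We count their rank patterns instead, by the argument that
R\'onyai, Babai and Ganapathy~\cite{rbg01} used for zero patterns.

\begin{lemma}\label{lem:patterns}
Let $\Phi_1,\dots,\Phi_h$ be matrices with at most $d$ columns, whose entries are real
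polynomials of degree at most $b$ in $\ell$ variables. As $\theta$ ranges over $\R^\ell$,
the vector $(\rank\Phi_i(\theta))_{i\in[h]}$ takes at most $(hdb+1)^\ell$ values.
\end{lemma}

\begin{proof}
For each value $\rho$, choose a point $\theta_\rho$ where it is taken. For each $i$, choose
a minor of $\Phi_i$ of order $\rho_i$ that is non-zero at $\theta_\rho$, and let $\pi_\rho$ be
the product of these minors. Then $\pi_\rho(\theta_\rho)\neq0$, and
$\pi_\rho(\theta_{\rho'})\neq0$ implies $\rho\leq\rho'$ coordinatewise. So the matrix
$(\pi_\rho(\theta_{\rho'}))$ is triangular in a suitable order, with non-zero diagonal. The
$\pi_\rho$ are therefore linearly independent polynomials of degree at most $hdb$ in $\ell$
variables.
\end{proof}

\begin{theorem}\label{thm:nbpmod}
For every prime $p$, both $\NBP(\PATH^p_{k,4})$ and $\NBP(\neg\PATH^p_{k,4})$ are
$\Omega(n^{6/5}/\log n)$.
\end{theorem}

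\begin{proof}
Let $g\in\{g_p,\neg g_p\}$. By Lemma~\ref{lem:meta}, it suffices to show that $(\NBP,g)$ has
covers of exponent $4$. For a real core $\Gamma$ of size at most $s$, let $\cB(\Gamma)$ be the
set of $a\in\cA$ such that some member of $\cV_t(\Gamma)$ represents $g(a,\cdot)$ by support.
This set contains $\Rows_t(\Gamma)$. So by Lemmas~\ref{lem:convert}(b) and~\ref{lem:update},
the sets $\cB(\Gamma)$ form a $t$-cover $\cC$. By Lemma~\ref{lem:rows}(iv), each has at most
$p(d^2+1)^2=k^{O(t)}$ elements.

To bound $|\cC|$, fix the literals of the core. Let $\Phi(\Theta)$ be the matrix, with rows
indexed by $\cZ$, whose columns are the spanning functions of Lemma~\ref{lem:space}. Put
$\cZ_a=\{z\in\cZ: g(a,z)=0\}$. We claim that $a\in\cB(\Gamma)$ if and only if no row
$z\notin\cZ_a$ of $\Phi(\Theta)$ lies in the span of the rows in $\cZ_a$. The condition is
clearly necessary. Conversely, it says that each row $z\notin\cZ_a$ is a non-zero linear
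form on the common kernel of the rows in $\cZ_a$. A real vector space is not a finite union
of proper subspaces, so some $\lambda$ in this kernel is annihilated by none of these
forms. Then $\Phi(\Theta)\lambda$ has the required support.

Thus $\cB(\Gamma)$ is determined by the ranks of at most $2^k(2^k+1)$ submatrices of
$\Phi(\Theta)$, namely those with row set $\cZ_a$ or $\cZ_a\cup\{z\}$. Apply
Lemma~\ref{lem:patterns} with $b=s+1$, $\ell\leq(s+1)^2$ and $d\leq2^{4k}$. It leaves
$2^{O(s^2k)}$ possibilities. Taking into account the choice of literals,
\[
\log|\cC|=O(s^2k)=O(k^5/\log^2k).\qedhere
\]
\end{proof}

\section{Span Programs}

Real span programs lead to representation by sign. To count cores in this case we use
two standard facts from real algebraic geometry, in which $h,b\geq2$.

\begin{enumerate}[(F1)]
\item Suppose that a subset of $\R^\ell$ is defined by $r$ existential quantifiers followed
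by a Boolean combination of sign conditions on $h$ polynomials of degree at most $b$. Then
it is defined without quantifiers by sign conditions on $(hb)^{O(\ell r)}$ polynomials of
degree $(hb)^{O(r)}$ (Renegar~\cite{re92}).
\item Any $h$ polynomials of degree at most $b$ on $\R^\ell$ take at most $(hb)^{O(\ell)}$
sign vectors in $\{-,0,+\}^h$ (Warren~\cite{wa68}; Pollack and Roy~\cite{poro93}).
\end{enumerate}

\begin{theorem}\label{thm:span}
Let $p$ be a prime and $f=\PATH^p_{k,11}$. Then $\SP_{\F_p}(f)=O(n)$, while
$\SP_\F(f)=\Omega(n^{13/12}/\log n)$ for every field $\F$ of characteristic $0$.
\end{theorem}

\begin{proof}
The upper bound is in Theorem~\ref{thm:upper}. In characteristic $0$, the entries of a
span program generate a field that embeds in $\mathbb{C}$. A complex span program becomes
a real one of twice the size if each vector $v$ is replaced by $v$ and $iv$. So by
Lemma~\ref{lem:meta}, it suffices to show that $(\SP_\R,g_p)$ has covers of exponent $11$.

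By Lemmas~\ref{lem:convert}(c) and~\ref{lem:update}, the sets $\Rows_t(\Gamma)$, for the
real cores of size at most $s$ and for representation by sign, form a $t$-cover $\cC$. By
Lemmas~\ref{lem:space} and~\ref{lem:rows}(iii), each has at most $pd^2=k^{O(t)}$ elements.

Fix the literals of the core, so that $\Theta$ ranges over $\R^\ell$ with $\ell\leq(s+1)^2$.
The statement $a\in\Rows_t(\Gamma)$ says that there are matrices $P$ and $Q$ with $t$ columns
for which the polynomials $\det((\Theta+PQ^{\mathsf T})[I(z)])$, $z\in\cZ$, have one of two
prescribed sign vectors. This formula has $r\leq2t(s+1)$ quantified variables and at most
$2^k$ polynomials, each of degree at most $2(s+1)$. Apply (F1) for every $a\in\cA$. It shows
that $\Rows_t(\Gamma)$ is determined by the signs of $2^{O(k\ell r)}$ polynomials in $\Theta$
of degree $2^{O(kr)}$. By (F2) there are $2^{O(k\ell^2r)}$ possibilities. Taking into account
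the choice of literals,
\[
\log|\cC|=O(ks^5t)=O(k^{12}/\log^6k).\qedhere
\]
\end{proof}

\section{Conclusion}

We have shown that complementing an unrestricted nondeterministic branching program
can cost a polynomial factor in size, and that the same holds for each change of
acceptance mode in Table~\ref{tbl:summary}. The argument keeps \Neci's count of
restricted programs. It also uses the linear relations among the subfunctions obtained
from neighbouring restrictions, and these relations do depend on the mode.

Several questions remain. Consider the infimum of the numbers $\alpha$ such that
$\NBP(\neg f)=O(\NBP(f)^\alpha)$ for all $f$. It is finite by the
Immerman--Szelepcs\'enyi theorem, and at least $4/3$ by Corollary~\ref{cor:complement}. Its
value is open. For explicit functions, our proof needs $t\leq k$ and a core with fewer than
$n$ entries, that is, $(tk)^2\leq n$. It therefore stops at $t=n^{1/4}$ occurrences per
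variable, and going past the exponent $5/4$ seems to need another idea. We have not tried
to optimize the exponents $6/5$ and $13/12$. Finally, we do not know how to separate span
programs over two finite fields of different characteristic.

\end{document}
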